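\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\ast}{\alpha_{\rm st}}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ms}{ss}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Optimal energy bounds for isotopies of loose and stabilized Legendrians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakamura proved that isotopic Legendrians with loose charts of sizes $\eps_0$ and $\eps_1$ are at Hofer distance at most $\frac12(\eps_0+\eps_1)$. We lower this to $\frac12\max(\eps_0,\eps_1)$ when the charts are shrunk in disjoint regions, and we show that both bounds are optimal. In particular, disjointness cannot be dropped. The results also hold for Legendrian knots with a single stabilization, which gives the one-dimensional case of a conjecture of Dimitroglou Rizell and Sullivan.
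\end{abstract}

\maketitle

\section{Introduction}

Moving a Legendrian submanifold costs energy, even if it is loose in the sense of Murphy \cite{mur}. Nakamura \cite{nak} showed that in the loose case one pays only for shrinking a loose chart at the start and for enlarging one at the end. The purpose of this paper is to decide whether these two costs have to be added.

Throughout, $(M,\alpha)$ is a connected strict contact manifold of dimension $2n+1\geq3$, and $L$ is a closed connected $n$-manifold. A compactly supported contact isotopy with Hamiltonian $H_t$ has \emph{energy} $\int_0^1\max|H_t|\,dt$. For $U\subseteq M$ open, let $G(U)$ be the group of time-one maps of contact isotopies with compact support in $U$. Let $\|\phi\|_U$ be the infimum of the energies of such isotopies ending at $\phi$, and write $\|\phi\|=\|\phi\|_M$. For Legendrian embeddings $f_0,f_1:L\to M$ set
\[
d(f_0,f_1)=\inf\{\|\phi\| : \phi\in G(M),\ \phi f_0=f_1\}.
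\]

If $n\geq2$, having a \emph{chart} in $U$ means having a loose chart in $U$. If $n=1$, we fix a sign and a Legendrian isotopy class $\mathcal K$ of oriented knots. A chart is then a Darboux box containing a single zigzag of that sign, whose removal leaves a knot in $\mathcal K$. Precise definitions are in Section \ref{sec:charts}. Following \cite[Remark 1.13]{nak}, if $U$ is connected and $f$ has a chart in $U$, we put
\[
\size(f,U)=2\sup_V\,\inf\{\|\psi\|_U:\psi\in G(U),\ \psi f\text{ has a chart in }V\},
\]
where $V$ runs over the non-empty open subsets of $U$. A chart in a local Weinstein neighbourhood of height $h$ has size at most $h$ (Lemma \ref{lem:size}).

\begin{thm}[{\cite[Theorem 1.2 and Corollary 1.14]{nak}}]\label{thm:nak}
Let $n\geq2$, and let $f_0,f_1$ be Legendrian isotopic with $\size(f_i,U_i)\leq\eps_i$. Then $d(f_0,f_1)\leq\frac12(\eps_0+\eps_1)$.
\end{thm}

Nakamura's isotopy has the form $\psi_1^{-1}\phi\,\psi_0$, where $\psi_i\in G(U_i)$ shrinks a chart of $f_i$ and $\phi$ has arbitrarily small norm. Recently del Pino and Nakamura \cite{dpn} obtained bounds of the same additive form for Legendrians that avoid overtwisted disks. Their work covers $n=1$, using arbitrarily many stabilizations of both signs. Lower bounds go back to the energy-capacity inequality of Dimitroglou Rizell and Sullivan \cite{drs}. That inequality sees one chart at a time, which leaves a gap of up to a factor of two.

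Our main result moves the cheap factor from the middle to the two ends.

\begin{thm}\label{thm:main}
Let $n\geq1$. Let $f_0,f_1:L\to M$ be Legendrian isotopic embeddings with charts in connected open sets $U_0,U_1$, and let $\size(f_i,U_i)\leq\eps_i\leq\infty$. For every $\eta>0$ there are $\phi_i\in G(M)$ and $\psi_i\in G(U_i)$ such that
\[
f_1=\phi_1\circ\psi_1^{-1}\circ\psi_0\circ\phi_0\circ f_0,\qquad \|\phi_i\|<\eta,\qquad \|\psi_i\|_{U_i}<\frac{\eps_i}{2}+\eta .
\]
\end{thm}

This contains Theorem \ref{thm:nak} and extends it to $n=1$. The two expensive factors are now adjacent, so they can be run simultaneously or merged.

\begin{cor}\label{cor:max}
Let $f_0,f_1$ be Legendrian isotopic.
\begin{enumerate}
\item[(a)] If $\size(f_i,U_i)\leq\eps_i$ and $U_0\cap U_1=\emptyset$, then $d(f_0,f_1)\leq\frac12\max(\eps_0,\eps_1)$.
\item[(b)] If both have charts in an open set $U$, and all elements of $G(U)$ have norm at most $\eps$, then $d(f_0,f_1)\leq\eps$.
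\end{enumerate}
\end{cor}

In \cite[Theorem 1.2]{nak} the numbers $\eps_i$ bound the norms of all elements of $G(U_i)$, and the resulting estimate is $\eps_0+\eps_1$. Part (b) replaces this by $\max(\eps_0,\eps_1)$ whenever $U_0$ and $U_1$ are disjoint or nested.

It is natural to expect that (a) holds without disjointness. It does not, and the next theorem determines the optimal constant in both situations.

\begin{thm}\label{thm:sharp}
Let $n\geq1$ and $\eps_0,\eps_1,\eta>0$. Each of the following holds for some pair of isotopic Legendrian spheres $f_0,f_1$ in $(\R^{2n+1},dz-p\,dx)$ with $\size(f_i,U_i)\leq\eps_i$.
\begin{enumerate}
\item[(a)] $U_0\cap U_1=\emptyset$ and $d(f_0,f_1)\geq\frac12\max(\eps_0,\eps_1)-\eta$.
\item[(b)] $d(f_0,f_1)\geq\frac12(\eps_0+\eps_1)-\eta$.
\end{enumerate}
Both lower bounds also hold for the unparametrized spheres.
\end{thm}

\begin{rmk}
The isotopy in \cite{nak} can be chosen $C^0$-close to a given one. Theorem \ref{thm:main} makes no such claim, and below the additive bound none is possible in general (Remark \ref{rmk:c0}). For $n=1$ we do not know whether Theorem \ref{thm:main} survives when the two zigzags have different signs or non-isotopic destabilizations.
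\end{rmk}

In outline, Theorem \ref{thm:main} is proved as follows. A cusp can be pulled out into a long thin finger at almost no cost. Using this, we trade a chart for a tiny zigzag together with a finger whose tip has been inflated (Proposition \ref{prop:tip}). The finger may be chosen \emph{after} everything else, so it stays negligible under any prescribed conjugation. The tiny zigzag lets us move the Legendrian cheaply in the complement of the tip, and this motion commutes with the inflation. For $n\geq2$ the cheap motion comes from \cite{nak}. For $n=1$ we wind the zigzag into a spiral, in the spirit of the positive loop of Colin, Ferrand and Pushkar \cite{cfp}.

Theorem \ref{thm:sharp} uses the sheaf methods of \cite{tam,gks,ai}; see \cite{li,aikl} for earlier applications to Legendrian energy estimates. A loose Legendrian carries no sheaf, but it does so together with a plane that pierces its zigzag. We take two zigzags that differ by a Legendre transform. A cheap isotopy would force one of them to be pierced, in an algebraic sense, by a plane attached to the other. This produces a sheaf which cannot exist.

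We give two applications. Dimitroglou Rizell and Sullivan \cite{drs} conjectured that a small stabilization makes the displacement energy small, and Nakamura proved this for $n\geq2$. For knots, too, one stabilization is enough.

\begin{cor}\label{cor:disp}
Let $n=1$ and assume that the Reeb flow is complete. Let $K,K'$ be disjoint isotopic Legendrian knots that are joined by no Reeb chord of length at most $E<\infty$. Given $\eps>0$, every point of $K$ has a neighbourhood $U$ with the following property. A knot $SK$ obtained by one stabilization in $U$, of either sign, can be moved with energy less than $\eps$ to a disjoint knot joined to $SK$ by no chord of length at most $E$. In a contactization one may take $E=\infty$.
\end{cor}

The second application improves the bound $\frac12(C_0+C_1)$ of \cite{dpn} for disjoint disks.

\begin{cor}\label{cor:ot}
Let $n\geq2$, and let $\Delta_0,\Delta_1\subset M$ be disjoint hyperdisks of finite overtwisted sizes $C_0,C_1$ in the sense of \cite{dpn}. If $f_0,f_1:L\to M$ are formally isotopic Legendrian embeddings and $f_i$ avoids $\Delta_i$, then $d(f_0,f_1)\leq\frac12\max(C_0,C_1)$.
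\end{cor}

\section{Energy estimates}

We write $\|\cdot\|^\beta$ for the norm defined by another contact form $\beta$, and $\ast=dz-p\,dx$. As in \cite{nak}, a \emph{local Weinstein neighbourhood of height $h$} is an open set which is strictly contactomorphic to an open subset $\{x\in O,\ p\in P_x,\ |z|<h_x/2\}$ of a $1$-jet space, with each $P_x$ star-shaped about $0$ and $h_x\leq h$. A \emph{Darboux box} is a contact embedded copy of $\{|x|<R_1,\ |p|<R_2,\ |z|<R_3\}$.

\begin{lem}\label{lem:energy}
\begin{enumerate}
\item[(i)] $\|\cdot\|_U$ is symmetric and subadditive, and $\|\psi^{-1}\phi\psi\|^\beta=\|\phi\|^{\psi_*\beta}$. In particular, conjugation by a fixed $\psi\in G(M)$ multiplies norms by a bounded factor.
\item[(ii)] If $\psi_i\in G(U_i)$ and $U_0\cap U_1=\emptyset$, then $\|\psi_0\psi_1\|\leq\max_i\|\psi_i\|_{U_i}$.
\item[(iii)] Let $f_t$ be an isotopy of isotropic embeddings of a closed manifold with $\int_0^1\max|\alpha(\partial_tf_t)|\,dt<\ell$. Let $O$ be a neighbourhood of the closure of the track of the moving points. Then $f_1=\phi f_0$ for some $\phi\in G(O)$ with $\|\phi\|_O<\ell$.
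\item[(iv)] If $N$ is a local Weinstein neighbourhood of height $h$, then $\|\phi\|_N<h$ for all $\phi\in G(N)$.
\item[(v)] If a connected open set $O$ contains a Darboux box, then $G(O)$ moves any compact subset of the box into any non-empty open subset of $O$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is in \cite{she}. For (ii), reparametrize time so that $\max|H_t|$ is nearly constant for each of the two isotopies, and add the Hamiltonians. For (iii), the proof of \cite[Theorem 2.6.2]{gei} prescribes only the $1$-jet of the Hamiltonian along $f_t$, so we may cut it off arbitrarily close to the moving points. Part (iv) is \cite[Proposition 2.8]{nak}, based on \cite{drs}. For (v), cut off the dilation $(\lambda x,\lambda p,\lambda^2z)$ and use that $G(O)$ is transitive on points.
\end{proof}

We call the integral in (iii) the energy of $f_t$. For a family of fronts, $\ast(\partial_tf_t)$ is the vertical velocity at fixed $x$. By (iii), reparametrizing a Legendrian by a diffeomorphism isotopic to the identity costs arbitrarily little.

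\section{Loose and stabilized Legendrians}\label{sec:charts}

Let $Q=[0,5]$ if $n=1$, and let $Q\subset\R^n$ be the closed ball of radius $5$ if $n\geq2$. Put $r=|x|$ and $W=\{|p|\leq1,\ |z|\leq1\}\subset J^1Q$. Two sheets form a \emph{cusp} at $r_0$ if near $r_0$ they are $m\pm\Gamma$ on one side of $r_0$, where $m$ is smooth and $\Gamma$ is $|r-r_0|^{3/2}$ times a positive smooth function.

A \emph{zigzag} with cusps $0<v<u<5$ is a triple of functions of $r$, namely $a$ on $[0,u]$, $b$ on $[v,u]$ and $c$ on $[v,5]$, such that:
\begin{itemize}
\item $a<b$ on $[v,u)$ and $b<c$ on $(v,u]$;
\item $a,b$ form a cusp at $u$, and $b,c$ form a cusp at $v$, and the functions are otherwise smooth;
\item $a=0$ near $0$ and $c=0$ near $5$.
\end{itemize}
The three graphs form the embedded front of a Legendrian disk $Z\subset J^1Q$.

Zigzags with given cusps form a convex set, and the energy of a linear path is the uniform distance between its endpoints. Any two zigzags with heights and slopes less than $1$ are related by $G(\mathring W)$. Indeed, we can match the cusps by reparametrizing $r$, interpolate linearly, and keep the whole path in $W$ by means of the scaling $(x,\lambda p,\lambda z)$.

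A \emph{chart} for $f$ in $U$ is a coorientation preserving contact embedding of a neighbourhood of $W$ into $U$, under which $f(L)\cap W$ is such a zigzag. For $n=1$, the \emph{sign} records whether $r$ increases along the knot, and replacing $Z$ by the zero section gives the \emph{destabilization}. Both are restricted as in the introduction.

\begin{lem}\label{lem:loose}
For $n\geq2$, $f$ has a chart in $U$ if and only if it has a loose chart in $U$.
\end{lem}

\begin{proof}
Locally in the angular variables, $Z$ is the product of a one-dimensional zigzag and a zero section. Scaling makes the action of that zigzag arbitrarily small, so $Z$ is loose in any neighbourhood of the form $\{|z|<h\}\cap\mathring W$ that contains it, and also in the part of it over an annulus containing $[v,u]$.

Conversely, let $U'\subseteq U$ be a loose chart. Choose a copy of $W$ in $U'$ that meets $f(L)$ in the zero section. Inserting $Z$ gives an embedding $f^Z$ which is smoothly isotopic to $f$ inside $W$. So $f$ is formally isotopic to $f^Z$ equipped with some formal data. At a point, the space of formal data is the homotopy fibre of $U(n)\to V_{2n+1,n}$, which is connected. Since $f^{-1}(W)$ is a disk, we can make the data tautological near $f^{-1}(W)$, at the expense of changing them in a surrounding shell.

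The relative $C^0$-dense existence h-principle (\cite{mur}, \cite[Lemma 3.4]{nak}) now gives a Legendrian embedding $f'$ which has $W$ as a chart and is formally isotopic to $f$ with compact support in $U'$. Both are loose in $U'$. By Murphy's h-principle \cite[Theorem 3.1]{nak}, $f=\phi f'$ for some $\phi\in G(U')$, and $\phi(W)$ is a chart for $f$.
\end{proof}

\begin{lem}\label{lem:size}
If $f$ has a chart in a local Weinstein neighbourhood $N$ of height $h$, and $U\supseteq N$ is open and connected, then $\size(f,U)\leq h$.
\end{lem}

\begin{proof}
This is observed in \cite[Remark 1.13]{nak} for $n\geq 2$. Assume that $N$ is connected, and let $N_\lambda$ be its image under $(x,\lambda p,\lambda z)$. Given $V\subseteq U$, move a point of $V$ along an isotropic arc to the zero section of $N$. By Lemma \ref{lem:energy}(iii) this is done by some $\kappa\in G(U)$ of arbitrarily small norm. The flow of $-z$, cut off near the moving chart, takes the chart into $N_\lambda$ with energy less than $\int_0^\infty\frac h2e^{-t}dt=\frac h2$. By (iv) and (v), an element of norm less than $\lambda h$ takes it into $N_\lambda\cap\kappa(V)$. Finally apply $\kappa^{-1}$.
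\end{proof}

\begin{lem}[Pulling a cusp]\label{lem:finger}
Let a front have a cusp at $r_0$ with branches $m\pm\Gamma$ over $r\leq r_0$, and extend $m$ smoothly to $[r_0,r_1]$. For every $\epsilon>0$ there is a family of fronts of energy less than $\epsilon$ in which the cusp travels along the graph of $m$ to $r_1$. Only the two branches over $r\geq r_0-\epsilon$ move, and their moving parts are $m\pm\Gamma_t$ with $|\Gamma_t|+|\Gamma_t'|<\epsilon$. The same holds for a cusp pointing to the left.
\end{lem}

\begin{proof}
Choose a diffeomorphism $\varrho$ of $\R$ with $0<\varrho'\leq1$, $\varrho(r_1)=r_0$, and $\varrho(r)=r$ for $r\leq r_0-\delta$. Put $\Gamma_t(r)=\Gamma((1-t)r+t\varrho(r))$. On the moving part, $\Gamma$ is evaluated only on $[r_0-\delta,r_0]$, where $\Gamma$ and $\Gamma'$ are $O(\delta^{1/2})$. Hence $\Gamma_t$, $\Gamma_t'$ and $\partial_t\Gamma_t$ are $O(\delta^{1/2})$.
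\end{proof}

\begin{prop}\label{prop:flex}
Let $f,f'$ have charts in $V,V'$, and suppose that all elements of $G(V)$ and $G(V')$ have norm less than $\eta$. Assume that $f$ and $f'$ are isotopic if $n\geq2$, and that their destabilizations are isotopic if $n=1$. Then $d(f,f')<3\eta$.
\end{prop}

\begin{proof}
Let $f_\lambda,f'_\lambda$ be obtained by scaling the two zigzags by $\lambda$. This is done by elements of $G(V)$ and $G(V')$, so it suffices to show that $d(f_\lambda,f'_\lambda)\to0$. For $n\geq2$, the subsets $\mathring W\cap\{|z|<\lambda\}$ of the two charts contain loose charts, and their groups have diameter $O(\lambda)$ by Lemma \ref{lem:energy}(iv). So the claim follows from \cite[Theorem 1.2]{nak}. Let $n=1$.

\emph{Step 1. Reduction to a Reeb translation.} Stabilization with a given sign is well defined up to isotopy \cite{eh}. By Lemma \ref{lem:energy}(iv), any two stabilizations of an oriented knot $K$ inside a Weinstein neighbourhood of height $h$ are therefore at distance less than $h$. Write $K\sim K'$ if the distance between the stabilizations of $K$ and $K'$ tends to zero as the neighbourhoods shrink. This is an equivalence relation, and we must show that it holds for isotopic knots.

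After subdividing the isotopy, $K$ is the zero section of a Weinstein neighbourhood and $K'$ is the $1$-jet of a $C^1$-small function. Comparing both with a small negative constant, we reduce to the $1$-jets of functions $F<F'$ whose linear interpolation stays in the neighbourhood. The change of coordinates $z\mapsto(z-F')/(F'-F)$ turns them into the boundary circles of the annulus
\[
\mathcal A=\{p=0,\ -1\leq z\leq0\}\subset J^1(\R/\Z).
\]
Near $\mathcal A$ the form $\alpha$ is a bounded multiple of $\ast$. Direct the coordinate $x$ so that our sign corresponds to a zigzag $a<b<c$ in $x$.

\emph{Step 2. Spirals.} A \emph{spiral} on $[v,u]$ is a pair $g:[v,u+1]\to\R$, $b:[v,u]\to\R$ with
\[
g(x+1)<b(x)<g(x),
\]
except that $b$ forms a cusp with $g$ at $v$ and with $g(\cdot+1)$ at $u$. The two graphs project to an embedded closed front in $\R/\Z\times\R$. Spirals on a given interval form a convex set.

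Fix a spiral $S$ on $[0,\frac12]$ with $|g(x)+x|<\frac14$. It is a stabilization of the zero section. For $N\in\mathbb N$, let $S_N$ be its translate by $(N,-N)$. On the cylinder, $S_N$ is $S$ lowered by $N$.

Pull the right cusp of $S$ to $N+\frac12$ along a curve $m$ with $|m(x)+x+1|<\frac14$. Pull the left cusp of $S_N$ to $0$ along a curve $m$ with $|m(x)+x|<\frac14$. Choose both curves to have slope $-1$ at distance at least $1$ from their starting points. By Lemma \ref{lem:finger} both moves have arbitrarily small energy. They preserve the bound $|g(x)+x|<\frac14$, and hence the inequalities defining a spiral.

We obtain two spirals on $[0,N+\frac12]$ at uniform distance less than $2$, and we join them linearly. Thus $S$ is joined to $S_N$ with energy less than $3$ inside $\{|p|\leq C,\ -N-2\leq z\leq1\}$, where $C$ does not depend on $N$. Now scale by $1/N$. The result is an isotopy of energy $O(1/N)$, within distance $O(1/N)$ of $\mathcal A$, between stabilizations of the two boundary circles in neighbourhoods of size $O(1/N)$.
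\end{proof}

\section{Proof of Theorem \ref{thm:main}}

In the following proposition it is essential that $f'$, $D$ and $A$ do not depend on $\epsilon$.

\begin{prop}\label{prop:tip}
Let $f$ have a chart in $V$, let $\beta$ be a contact form for $\ker\alpha$, and let $\eta>0$. There are a Legendrian embedding $f'$ isotopic to $f$, disjoint open sets $D,V'\subseteq V$, and a compact set $A\subset D$ with the following properties.
\begin{enumerate}
\item[(a)] $D$ is a Darboux box disjoint from $f'(L)$.
\item[(b)] $f'$ has a chart in $V'$, and all elements of $G(V')$ have $\beta$-norm less than $\eta$.
\item[(c)] For every $\epsilon>0$ there are $\rho,\sigma\in G(M)$ and $\theta\in G(D)$, with $\theta$ supported in $A$, such that
\[
\sigma f=\theta\rho f',\qquad\|\rho\|<\epsilon,\qquad\|\sigma\|^\beta<\eta .
\]
\end{enumerate}
\end{prop}

\begin{proof}
We work in the chart $W$, where $\alpha$ and $\beta$ are bounded multiples of $\ast$. It suffices to prove bounds $O(\eta)$ and $O(\epsilon)$ for $\ast$, with $\eta$ small. We may assume that the zigzag $Z=(a,b,c)$ of $f$ has cusps $1$ and $2$, that its heights and slopes are less than $\frac12$, and that
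\[
a\leq0,\quad b>0\text{ on }[1,2),\quad a+b=0\text{ near }2,\quad c>0\text{ on }[1,4),\quad c=0\text{ on }[4,5].
\]
Choose $\omega\in(0,1)$ with $|c'|<\eta$ on $[4-\omega,4]$, and put $r_i=4-\omega+i\omega/4$ for $0\leq i\leq3$. Call a function \emph{small} if its values are less than $\eta\omega$ and its slopes less than $\eta$ in absolute value. Then $c$ is small on $[r_0,5]$.

\emph{Step 1. The first finger.} Pull the right cusp of $Z$ along $z=0$ to $r_3$. Since $c>0$ there, we obtain with energy less than $\eta$ a zigzag $Z_1=(a_1,b_1,c)$ with cusps $1$ and $r_3$. It satisfies $a_1\leq0<b_1$ on $[1,r_3)$, and $a_1,b_1$ are small on $[2,r_3]$.

\emph{Step 2. The tiny zigzag.} Choose a zigzag $(a_*,b_*,c_*)$ with cusps $r_2$ and $r_3$ such that $a_*\leq0$, $a_*=0$ near $[0,r_1]$, and $b_*(r_2)>0$. Scale it down until all its sheets are small. Let $\chi_0$ be a cut-off function equal to $1$ on $[0,2]$ and to $0$ on $[3,5]$, and put $a_2=a_*+\chi_0a_1$. Then $a_2\leq0$ and $|a_2-a_1|<2\eta\omega$. Let $f'$ be obtained from $f$ by deforming $Z$ through zigzags to $Z'=(a_2,b_*,c_*)$, and set
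\[
D=\mathring W\cap\{r<r_1,\ z>0\},\qquad V'=\mathring W\cap\{r>r_1,\ |z|<\eta\}.
\]
Over $r<r_1$ the only sheet of $Z'$ is $a_2\leq0$, which gives (a). The set $V'$ is a local Weinstein neighbourhood of height $2\eta$ for $\ast$ and contains the tiny zigzag. This gives (b), by Lemma \ref{lem:energy}(iv) and, for $n\geq2$, Lemma \ref{lem:loose}. For $n=1$, the sign and the isotopy class of the destabilization have not changed.

\emph{Step 3. The second finger.} Extend $\frac12(b_*+c_*)$ from a neighbourhood of $r_2$ to a small positive function $m$ on $[1,r_2]$. Given $\epsilon$, pull the left cusp of $Z'$ along $m$ to $1$. We obtain $\rho$ with $\|\rho\|=O(\epsilon)$ and a zigzag
\[
\rho(Z')=(a_2,b_\epsilon,c_\epsilon)
\]
with cusps $1$ and $r_3$. We can arrange that $b_\epsilon$ and $c_\epsilon$ are small and that $b_\epsilon>m/2$ on $[1,r_2]$.

\emph{Step 4. Inflating the tip.} Let $\chi$ be a cut-off function equal to $1$ on $[0,r_0]$ and to $0$ near $[r_1,5]$, with $|\chi'|<5/\omega$. Put
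\[
Z_2=\bigl(a_2,\ \chi b_1+(1-\chi)b_\epsilon,\ \chi c+(1-\chi)c_\epsilon\bigr).
\]
This is a zigzag with cusps $1$ and $r_3$. The linear path from $\rho(Z')$ to $Z_2$ moves only the two upper sheets over the support of $\chi$. There the heights are at least $\min_{[1,r_1]}\min(b_1,m/2)>0$, while heights and slopes are at most $\frac12+O(\eta)$. So the moving points lie in the interior of a compact set $A\subset D$ that does not depend on $\epsilon$. By Lemma \ref{lem:energy}(iii), the path is induced by some $\theta\in G(D)$ supported in $A$.

The sheets of $Z_1$ and $Z_2$ differ by less than $2\eta\omega$. Hence Step 1, followed by the linear path, gives $\sigma$ of norm $O(\eta)$ with $\sigma(Z)=Z_2=\theta\rho(Z')$. All our isotopies can be parametrized rotationally symmetrically. Then $\sigma f$ and $\theta\rho f'$ differ by a diffeomorphism of $L$ induced by a compactly supported diffeomorphism of an interval. It is isotopic to the identity, and we absorb it into $\sigma$.
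\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove the statement with $4\eta$ in place of $\eta$.

Choose disjoint non-empty open sets $V_0\subseteq U_0$ and $V_1^+\subseteq U_1$, where $V_0$ is a local Weinstein neighbourhood of height $\eta$. Choose $\psi\in G(U_0)$ with $\|\psi\|_{U_0}<\eps_0/2+\eta$ such that $g_0=\psi f_0$ has a chart in $V_0$. Put $\beta=\psi_*\alpha$. Let $V_1\subseteq V_1^+$ be a local Weinstein neighbourhood of height $\eta$ for $\beta$. Choose $\psi_1\in G(U_1)$ with $\|\psi_1\|_{U_1}<\eps_1/2+\eta$ such that $g_1=\psi_1f_1$ has a chart in $V_1$. If $\eps_i=\infty$, these maps exist by Lemma \ref{lem:energy}(v).

Apply Proposition \ref{prop:tip} to $g_0$, $V_0$, $\beta$ and $\eta$ to get $f',D,V',A$. Choose an isotopy from $f'$ to $g_1$ if $n\geq2$, or between their destabilizations if $n=1$. Its track is compact and has measure zero, so it misses a closed ball $B\subset D$. The sets $V'$ and $V_1$ are disjoint from $D$. Choose $\kappa\in G(D)$ with $\kappa(A)\subset B$. Then $\kappa_*\beta=\beta$ on $V'\cup V_1$.

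Proposition \ref{prop:flex}, applied in $(M\setminus B,\kappa_*\beta)$, gives an element of $G(M\setminus B)$ of $\kappa_*\beta$-norm less than $3\eta$ that takes $f'$ to $g_1$. Let $\gamma$ be its conjugate under $\phi\mapsto\kappa^{-1}\phi\kappa$. Since $\kappa f'=f'$, we have
\[
\gamma f'=\kappa^{-1}g_1,\qquad\|\gamma\|^\beta<3\eta,\qquad\operatorname{supp}\gamma\cap A=\emptyset .
\]

Only now do we choose $\epsilon$, and with it $\rho$, $\sigma$ and $\theta$. The maps $\gamma$ and $\theta$ have disjoint supports and so commute. With $\tilde\rho=(\kappa\gamma)\rho(\kappa\gamma)^{-1}$ we get
\[
\gamma\sigma g_0=\gamma\theta\rho f'=\theta\gamma\rho f'=\theta\kappa^{-1}\tilde\rho\,g_1 .
\]
Solving for $f_1=\psi_1^{-1}g_1$ gives $f_1=\phi_1\psi_1^{-1}\psi_0\phi_0f_0$, where
\[
\phi_1=\psi_1^{-1}\tilde\rho^{-1}\psi_1,\qquad\psi_0=\kappa\theta^{-1}\psi,\qquad\phi_0=\psi^{-1}\gamma\sigma\psi .
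\]
By Lemma \ref{lem:energy}(i), $\|\phi_0\|=\|\gamma\sigma\|^\beta<4\eta$. Since $\kappa\theta^{-1}\in G(V_0)$, Lemma \ref{lem:energy}(iv) gives $\|\psi_0\|_{U_0}<\eps_0/2+2\eta$. Finally, $\phi_1$ is the conjugate of $\rho^{-1}$ by a map that does not depend on $\epsilon$. So $\|\phi_1\|<\eta$ once $\epsilon$ is small enough.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

We use sheaves of vector spaces over $\kk=\Z/2$ on $\R^n_x\times\R_z$, with covectors $(\xi,\zeta)$; see \cite{ks}. Let $\cT$ be Tamarkin's category \cite{tam}, viewed as the left orthogonal in $D^b(\R^{n+1})$ of the objects with microsupport in $\{\zeta\leq0\}$. Objects $F\in\cT$ satisfy $SS(F)\subseteq\{\zeta\geq0\}$, and we put
\[
\ms(F)=\{(x,p,z):(x,z;-p,1)\in SS(F)\}\subseteq J^1\R^n .
\]
For continuous $g$, the sheaf $\kk_g:=\kk_{\{z\geq g(x)\}}$ lies in $\cT$. If $g$ is smooth, then $\ms(\kk_g)=j^1g$. For $g\leq g'$, restriction is the unique non-zero morphism $\kk_g\to\kk_{g'}$.

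Let $T_t$ be translation by $t$ in the $z$-direction, and let $\tau_t:F\to T_tF$, $t\geq0$, be the canonical natural transformation. Two objects $F,F'$ are \emph{$\ell$-interleaved} if $\tau_{2\ell}$ on $F$ factors through $T_\ell F'$, and vice versa. A \emph{quantization} of a contactomorphism $\varphi$ of $J^1\R^n$ is an exact autoequivalence $\Phi$ of $\cT$ with $\ms(\Phi F)=\varphi(\ms F)$. It has \emph{energy $\ell$} if $F$ and $\Phi F$ are $\ell$-interleaved for all $F$. We need two known facts.

\smallskip
\noindent(S1) \emph{If $\Psi\in G(J^1\R^n)$ and $\|\Psi\|<\ell$, then $\Psi$ has a quantization $\hat\Psi$ of energy $\ell$, and $\hat\Psi F\cong F$ outside a compact set.}

Indeed, generate $\Psi$ by $H_t$ with $|H_t|\leq\ell'<\ell$, and extend $\zeta H_t(x,-\xi/\zeta,z)$ by zero to a homogeneous Hamiltonian. The kernel of \cite{gks} gives $\hat\Psi$. It also gives a sheaf on $\R^{n+1}\times I$ joining $F$ to $\hat\Psi F$, whose microsupport lies in the cone $|\sigma|\leq\ell'\zeta$, where $\sigma$ is dual to time. Such a cone condition implies that the two ends are $\ell$-interleaved \cite[Section 4]{ai}; compare \cite{aikl}.

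\smallskip
\noindent(S2) \emph{Let $\mu(x,y,z)=(x,z+\langle x,y\rangle)$ and $q(x,y,z)=(y,z)$. The Fourier transform $\fF=Rq_!\mu^{-1}$ commutes with $T_t$ and $\tau_t$, and it quantizes the strict contactomorphism $\Lambda(x,p,z)=(p,-x,z-\langle x,p\rangle)$.}

It is an equivalence by \cite[Theorem 3.5]{tam}. The covectors in $SS(\mu^{-1}F)$ have the form $(\xi+\zeta y,\zeta x,\zeta)$. If a sequence of them converges with $\zeta>0$ in the limit, then $x$ converges too. So the estimate for non-proper direct images \cite[Corollary 3.4]{tam} gives $\ms(\fF F)\subseteq\Lambda(\ms F)$. The same argument applies to the inverse transform; see also \cite{gao}.

\smallskip
Put $X_t=\kk_{t+|x|^2/2}$ and $Y_t=\kk_{t-|x|^2/2}$. Completing the square gives
\begin{equation}\label{eq:fourier}
\fF X_t=Y_t,\qquad\fF Y_t=X_t[-n].
\end{equation}
Call a morphism \emph{tall} if it induces isomorphisms between non-zero stalks at $(0,z)$ for all large $z$. In the situation of (S1), the interleaving provides tall morphisms
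\begin{equation}\label{eq:tall}
X_{t-\ell}\to\hat\Psi X_t,\qquad\hat\Psi Y_t\to Y_{t+\ell}.
\end{equation}

We now construct the spheres. Fix $\delta\in(0,1)$ and radii $0<v<u<u'<w$ with $w^2<\delta$. For $s>0$ and $R>s+1$, let $\Sigma(s,R)$ be a Legendrian sphere with an embedded rotationally symmetric front made of four sheets: $a$ over $[0,u]$, $b$ over $[v,u]$, $c$ over $[v,w]$ and $e$ over $[0,w]$. The sheets $a,b,c$ are ordered and joined as in a zigzag. The sheet $e$ lies below them and forms a cusp with $c$ at $w$. We require
\begin{gather*}
-s-\delta<a<-s-\tfrac\delta2,\qquad s+\tfrac\delta2<c<s+\delta,\\
e(0)=-R,\qquad e'>0\text{ on }(0,w),\qquad e<-s-\delta\text{ on }[0,u'].
\end{gather*}
Linear interpolation shows that all these spheres are isotopic, by isotopies that carry the zigzag along.

In $U(s)=\{r<u',\ |z|<s+\delta\}$ the sphere consists of the sheets $a,b,c$. By convexity, $G(U(s))$ deforms them to a smooth graph plus a tiny zigzag. So the sphere has a chart in $U(s)$; for $n=1$ we use the zigzag in $x>0$. By Lemma \ref{lem:size}, the size is at most $2s+2\delta$. Note also that
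\begin{equation}\label{eq:crit}
\text{every point of $\Sigma(s,R)$ with $p=0$ has $z=-R$ or $|z|<s+\delta$.}
\end{equation}

\begin{lem}\label{lem:sheaf}
There is a distinguished triangle $E^-\to E^+\to\Cone(Y_{-s}\to X_s)\to$ in $\cT$ with
\[
\ms(E^-)\subseteq\Sigma(s,R)\cup\ms(Y_{-s}),\qquad\ms(E^+)\subseteq\Sigma(s,R)\cup\ms(X_s).
\]
On the half-line $\{x=0,\ z<-s-\delta\}$, the object $E^-$ agrees with $\kk_{[-R,\infty)}$.
\end{lem}

\begin{proof}
Extend the four functions continuously to all $r\geq0$, with $a=b$ for $r\geq u$, with $b=c$ for $r\leq v$, and with $e=c$ for $r\geq w$. Since $w^2<\delta$, we can do this so that $a<-s-r^2/2$ and $c>s+r^2/2$ everywhere. For a smooth function $g$ with $a<g<c$, consider the complex
\[
E(g)=\Bigl[\,\kk_a\xrightarrow{(1,1,0)}\kk_b\oplus\kk_g\oplus\kk_e\xrightarrow{(1,1,1)}\kk_c\,\Bigr]
\]
in degrees $-1,0,1$, where $1$ denotes restriction. We claim that $\ms E(g)\subseteq\Sigma(s,R)\cup j^1g$. Recall that the constant sheaf on the half-open region between the two branches of a cusp has the corresponding Legendrian as its microsupport \cite[Example 5.3.4]{ks}.

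Near a point of the graph of $a$ we have $\kk_g=\kk_c=0$. So $E(g)$ is the sum of $\kk_e$ and $\kk_{\{a\leq z<b\}}[1]$, and the latter vanishes for $r\geq u$.

Near a point of the graph of $c$, the map $\kk_a\to\kk_g$ is an isomorphism, so $E(g)\simeq[\kk_b\oplus\kk_e\to\kk_c]$. If $r\leq u$, then $\kk_e$ is constant near the point, and $E(g)$ is an extension of a constant sheaf by $\kk_{\{b\leq z<c\}}$. If $r\geq u$, the same holds with $b$ and $e$ exchanged. These two sheaves vanish for $r\leq v$ and for $r\geq w$, respectively.

Near any other point, each term is constant or is bounded by $g$ or by a smooth sheet of $\Sigma(s,R)$. This proves the claim.

Put $E^\pm=E(\pm(s+|x|^2/2))$. Restriction in the middle summand defines a surjective chain map $E^-\to E^+$ with the same kernel as $Y_{-s}\to X_s$. This gives the triangle. On the half-line in question, all terms of $E^-$ vanish except $\kk_e$.
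\end{proof}

\begin{lem}\label{lem:obstruction}
Let $\Phi$ be a quantization of $\varphi$ of energy $\ell>0$, and let $R>s+1+5\ell$. Suppose that the non-zero morphism $\Phi Y_{-s}\to\Phi X_s$ factors through $Y_t$ for some $t\geq0$. Then $\varphi(\Sigma(s,R))$ has a point with $x=0$ and $|z+R|\leq5\ell$.
\end{lem}

\begin{proof}
Let $C_1$, $C_2$ and $C$ be the cones of $\Phi Y_{-s}\to Y_t$, of $Y_t\to\Phi X_s$, and of their composition. The octahedral axiom gives a triangle $C_1\to C\to C_2\to$. Let $E$ be the fibre of the composition $\Phi E^+\to C\to C_2$. A second octahedron shows that there are triangles
\[
\Phi E^-\to E\to C_1\to,\qquad E\to\Phi E^+\to C_2\to .
\]
The first bounds $\ms(E)$ by $\varphi(\Sigma)\cup\ms(Y_t)\cup\varphi(\ms Y_{-s})$, where $\Sigma=\Sigma(s,R)$. The second gives the same bound with $X_s$ in place of $Y_{-s}$. Since $\ms(Y_{-s})$ and $\ms(X_s)$ are disjoint,
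\[
\ms(E)\subseteq\varphi(\Sigma)\cup\ms(Y_t).
\]

For $F\in\cT$, let $M_F(z)$ be the cohomology of the stalk at $(0,z)$, with the maps $\tau_h:M_F(z)\to M_F(z-h)$. Put $J=[-R-5\ell,-R+5\ell]$ and suppose that the conclusion fails. Then $SS(E)\subseteq\{\zeta=0\}$ near $\{0\}\times J$. So $E$ is constant along this segment \cite[Proposition 5.4.5]{ks}, and the maps $\tau_h$ of $M_E$ within $J$ are isomorphisms.

For $z\leq-R+5\ell$, both $M_{Y_t}(z)$ and $M_{Y_{-s}}(z)$ vanish. By interleaving, $\tau_{2\ell}$ kills $M_{\Phi Y_{-s}}(z)$, and hence $M_{C_1}(z)$. Similarly, $\tau_{2\ell}$ kills $M_{\Phi E^-}(z)$ for $z\leq-R$. By the first triangle, $\tau_{4\ell}$ kills $M_E(-R)$. Therefore $M_E=0$ on $J$.

Thus $M_{\Phi E^-}$ is a shift of $M_{C_1}$ on $J$, and $\tau_{2\ell}$ kills $M_{\Phi E^-}(-R+4\ell)$. Interleaving once more, we find that $\tau_{4\ell}:M_{E^-}(-R+5\ell)\to M_{E^-}(-R+\ell)$ is zero. By Lemma \ref{lem:sheaf} this map is the identity of $\kk$, a contradiction.
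\end{proof}

\begin{lem}\label{lem:dichotomy}
Let $P\in D^b(\R)$ be isomorphic to the constant sheaf $\kk$ near $+\infty$, and let $t\in\R$. Then there is a morphism $\kk_{[t,\infty)}\to P$ or a morphism $P\to\kk_{[t,\infty)}$ which is an isomorphism near $+\infty$.
\end{lem}

\begin{proof}
Let $I=(t,\infty)$. Taking germs at $+\infty$ gives an exact sequence
\[
H^0(\R;P_I)\to\kk\xrightarrow{\ \partial\ }H^1_c(I;P),
\]
and $\partial(1)$ is the image of the generator of $H^1_c((t',\infty);P)$ for large $t'$. If $\partial=0$, we get a morphism $\kk_\R\to P_I$ which is an isomorphism near $+\infty$. It factors through $\kk_{[t,\infty)}$, and we compose with $P_I\to P$. Otherwise, choose a functional on $H^1_c(I;P)$ that does not vanish on $\partial(1)$. By Verdier duality it is a morphism $P|_I\to\kk_I$ which is an isomorphism near $+\infty$. Its adjoint is the required morphism $P\to\kk_{[t,\infty)}$.
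\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $\delta<\frac12\min(1,\eta,\eps_0,\eps_1)$ and put
\[
s_i=\frac{\eps_i}2-\delta,\qquad R_0=100(s_0+s_1+1),\qquad R_1=2R_0,\qquad\Sigma_i=\Sigma(s_i,R_i).
\]
Then $\Sigma_i$ has a chart of size at most $\eps_i$ in $U(s_i)$. We parametrize the spheres below so that they are isotopic as embeddings.

(a) Let $\Psi\in G(J^1\R^n)$ with $\|\Psi\|<s_0$. By \eqref{eq:tall} with $\ell=s_0$, there are tall morphisms
\[
\hat\Psi Y_{-s_0}\to Y_0\to X_0\to\hat\Psi X_{s_0}.
\]
By Lemma \ref{lem:obstruction}, $\Psi(\Sigma_0)$ meets $\{x=0\}$. So moving $\Sigma_0$ off $\{x=0\}$ costs at least $s_0$, and likewise for $\Sigma_1$. Let $f_0$ parametrize $\Sigma_0$, and let $f_1$ parametrize the translate of $\Sigma_1$ by a vector $x_1$ of length $10$ in the base. The two regions are disjoint, and $d(f_0,f_1)\geq\max(s_0,s_1)$.

(b) Let $f_0$ parametrize $\Sigma_0$ and let $f_1$ parametrize $\Lambda(\Sigma_1)$, with $U_0=U(s_0)$ and $U_1=\Lambda(U(s_1))$. The map $\Lambda$ is strict, and it is joined to the identity by the lifts of the rotations of $\R^{2n}$. So the two spheres are isotopic and have charts of the required sizes.

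Suppose that $\Psi(\Sigma_0)=\Lambda(\Sigma_1)$ with $\|\Psi\|<\ell:=s_0+s_1$. Let $\pi(x,z)=z+|x|^2/2$, so that
\[
Y_t=\pi^{-1}\kk_{[t,\infty)},\qquad Y_t[n]=\pi^!\kk_{[t,\infty)},\qquad R\pi_!X_t=\kk_{[t,\infty)}.
\]
Put $F=\hat\Psi X_{s_0}$. Outside a compact set $F$ agrees with $X_{s_0}$. Hence $\pi$ is proper on its support, $P=R\pi_*F=R\pi_!F$ is constant near $+\infty$, and $P_z\to F_{(0,z)}$ is an isomorphism for large $z$. We apply Lemma \ref{lem:dichotomy} to $P$ with $t=s_1$.

\emph{Case 1: there is a morphism $\kk_{[s_1,\infty)}\to P$.} Its adjoint $Y_{s_1}\to F$ is tall. Together with \eqref{eq:tall} we get a tall, and hence non-zero, composition
\[
\hat\Psi Y_{-s_0}\to Y_{s_1}\to\hat\Psi X_{s_0}.
\]
By Lemma \ref{lem:obstruction}, $\Lambda(\Sigma_1)$ has a point with $x=0$ and $|z+R_0|\leq5\ell$. It comes from a point of $\Sigma_1$ with $p=0$ and the same height. This contradicts \eqref{eq:crit}.

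\emph{Case 2: there is a morphism $P\to\kk_{[s_1,\infty)}$.} Its adjoint and \eqref{eq:tall} give
\[
X_{-s_1}\to\hat\Psi X_{s_0}\to Y_{s_1}[n].
\]
This composition is adjoint to $\kk_{[-s_1,\infty)}\to P\to\kk_{[s_1,\infty)}$, which is an isomorphism near $+\infty$. So it is non-zero. Apply $\fF^{-1}\hat\Psi^{-1}[-n]$ and use \eqref{eq:fourier}. We obtain a non-zero composition
\[
\Phi Y_{-s_1}\to Y_{s_0}\to\Phi X_{s_1},\qquad\Phi=\fF^{-1}\hat\Psi^{-1}\fF .
\]
By (S1) and (S2), $\Phi$ is a quantization of energy $\ell$ of $\Lambda^{-1}\Psi^{-1}\Lambda$, and this map takes $\Sigma_1$ to $\Lambda^{-1}(\Sigma_0)$. By Lemma \ref{lem:obstruction}, $\Sigma_0$ has a point with $p=0$ and $|z+R_1|\leq5\ell$. This again contradicts \eqref{eq:crit}.

Hence $\|\Psi\|\geq s_0+s_1>\frac12(\eps_0+\eps_1)-\eta$.
\end{proof}

\begin{rmk}\label{rmk:c0}
In example (a), choose an isotopy from $f_0$ to $f_1$ that at some time avoids both $\{x=0\}$ and $\{x=x_1\}$. Every sufficiently $C^0$-close isotopy does so too. By the proof of (a), it then has energy at least $s_0+s_1$, although $d(f_0,f_1)\leq\max(s_0,s_1)+\delta$.
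\end{rmk}

\section{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary \ref{cor:max}]
Part (a) follows from Theorem \ref{thm:main} and Lemma \ref{lem:energy}(ii). For (b), let $U_i$ be the component of $U$ containing the chart of $f_i$, and apply Theorem \ref{thm:main} with $\eps_i=\infty$. Then $\psi_1^{-1}\psi_0\in G(U)$, so $d(f_0,f_1)\leq\eps+2\eta$ for every $\eta>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disp}]
By compactness, $K$ and $K'$ have disjoint neighbourhoods $N$ and $N'$ that are joined by no chord of length at most $E$. In a contactization this also holds for $E=\infty$, since the condition then says that the Lagrangian projections are disjoint. Let $U\subseteq N$ be a local Weinstein neighbourhood of $K$ of height $\eps$ around the given point, and choose $U'\subseteq N'$ similarly. Orient $K$ and $K'$ so that they are isotopic as oriented knots. Stabilize $K'$ in $U'$ with the same sign as $SK$. By Lemma \ref{lem:size} and Corollary \ref{cor:max}(a), the two stabilized knots are at distance at most $\eps/2$.
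\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ot}]
Join $\Delta_i$ to $f_i(L)$ by an arc, in such a way that the two resulting sets are disjoint. Let $U_0,U_1$ be disjoint connected neighbourhoods of these sets with smooth boundary transverse to $f_0,f_1$, respectively. Then $f_i(L)\cap U_i$ is non-empty and has finitely many components.

By the definition of the overtwisted size \cite[Section 1]{dpn}, for every $\eta>0$ there is an element of $G(U_i)$ of norm less than $C_i/2+\eta$ that turns this Legendrian into a stabilization inside a Weinstein neighbourhood of height $\eta$ in $U_i$. Lemmas \ref{lem:loose} and \ref{lem:size} give $\size(f_i,U_i)\leq C_i$. In particular $f_0$ and $f_1$ are loose, and hence Legendrian isotopic \cite{mur}. Now apply Corollary \ref{cor:max}(a).
\end{proof}

\end{document}
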